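\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On Counting the Crossings of the Greedy Spanner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein and Khodabandeh showed that, for every $t>1$, an edge of a greedy $t$-spanner in the plane is crossed by only a bounded number of edges that are at least as long. It follows that the crossing graph has bounded degeneracy, that there are linearly many crossings, and that every $k$-vertex subgraph has a separator of size $O(\sqrt k)$. We prove their theorem from the triangle inequality and one application of the pigeonhole principle, with no case analysis. The idea is to record the ratio in which each edge is divided by its crossing point. The proof also gives better bounds: as $t\to1$, the degeneracy is $O((t-1)^{-3})$ instead of $O((t-1)^{-8})$, and a greedy spanner on $n$ points has $O(n(t-1)^{-4})$ crossings.
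\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ points in the plane, and let $t>1$. A straight-line graph on $V$ is a \emph{$t$-spanner} if it joins every two points $P,Q\in V$ by a path of length at most $t|PQ|$. The \emph{greedy spanner}~\cite{ADDJS} is obtained by going through the pairs of points from closest to farthest, and inserting an edge whenever such a path is still missing. Its degree and weight are treated in detail by Narasimhan and Smid~\cite{NS}. Our subject is its crossings, and we state all bounds in terms of
\[
\delta=1-\frac1t=\frac{t-1}{t}\in(0,1).
\]

Experiments of Farshi and Gudmundsson~\cite{FG} suggested that greedy spanners have few crossings, and Eppstein and Khodabandeh~\cite{EK} proved this for all point sets. Their theorem says that an edge $AB$ is crossed by $O(t^4/(\epsilon^4\delta^8))$ edges of length at least $\epsilon|AB|$, for any constant $\epsilon>0$, and by $O(1/\delta^2)$ edges of length more than $3(t+1)|AB|/\delta$. They deduced that greedy spanners have small separators. By a separate example, they showed that crossings with arbitrarily short edges cannot be bounded in terms of $t$.

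Their proof has two cases. Very long edges are grouped by direction. A trigonometric estimate and a perturbation argument show that the projections of the edges in a group are never nested, which orders the group, and the gaps between consecutive endpoints are then bounded and summed. Edges of length comparable to $|AB|$ are counted by a different argument, using pairs of grid cells.

Le and Than~\cite{LT} later obtained separators in every fixed dimension without using crossings. They count long edges that have an endpoint in a given ball, whereas an edge that crosses $AB$ may have both endpoints far away. Luu and T\'oth~\cite{LuT} recently designed a different spanner that, for $t$ near $1$, has $O(\delta^{-3}\log\delta^{-1})$ crossings on every edge and $O(n\delta^{-4}\log\delta^{-1})$ in total. They also found point sets on which every $t$-spanner has $\Omega(n/\delta^3)$ crossings. For the greedy spanner they quote the total of $O(n/\delta^9)$ that follows from~\cite{EK}, and we know of no other proof of the crossing theorem.

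\subsection{Our Contribution}

We give a short proof that handles all lengths together. Every greedy $t$-spanner in the plane, for every $t>1$, has the following properties.
\begin{itemize}
\item \textbf{Claim 1.} For every $\epsilon>0$, any segment $AB$, whether or not it is an edge, meets $O(1/\delta^2+1/(\epsilon\delta^3))$ edges of length at least $\epsilon|AB|$ (Theorem~\ref{thm:main}). This gives both of the upper bounds of~\cite{EK} quoted above.
\item \textbf{Claim 2.} The crossing graph has degeneracy $O(1/\delta^3)$, and there are $O(n/\delta^4)$ crossings in total (Theorem~\ref{thm:deg}).
\item \textbf{Claim 3.} Every $k$-vertex subgraph has a separator of size $O(\sqrt k/\delta^2)$ (Theorem~\ref{thm:sep}).
\end{itemize}
All three claims are proved from the definition of the greedy spanner. The proof of the crossing theorem consists of Lemma~\ref{lem:shortcut}, Lemma~\ref{lem:gap} and Theorem~\ref{thm:main}. Outside results are used only for the running times in Corollary~\ref{cor:alg}, which relies on the same general algorithms as~\cite{EK}.

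\subsection{Intuition}

Suppose that two edges pass through the same point, have the same direction, and are divided by that point in the same ratio. Then the shorter one lies inside the longer one, however different their lengths are. This is impossible in a greedy spanner. One can travel along the shorter edge with stretch $1$, and cover the two remaining pieces with stretch $t$, so the longer edge is not needed.

This route has slack proportional to the length of the \emph{shorter} edge. If the point, direction and ratio agree only approximately, we must measure the error on that same scale. To do so, we shrink the longer edge about its point until the two lengths are equal. Shrinking changes none of the three quantities, so the result nearly coincides with the shorter edge, and the route is still short enough. Hence any two edges crossing $AB$ differ noticeably in one of three quantities, each of which ranges over a bounded interval.

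Several ingredients come from earlier work. Short-cutting one edge by another and grouping edges by direction are standard~\cite{NS}, and both are used in~\cite{EK}. When the chosen points are the starting points of the edges, our Lemma~\ref{lem:gap} is a form of the classical \emph{gap property}~\cite{CDNS,AS}. The closest counting argument that we know is due to Anti\'c et al.~\cite{ASSSTV}, for minimum spanning trees. They apply the pigeonhole principle to the crossing position, the direction, and the side of $AB$ that contains the longer part of the edge. What we add is the use of the ratio itself, together with the shrinking step.

\section{Preliminaries}

We identify points with vectors, and edges with closed segments. No general position is assumed. Except in running times, $O(\cdot)$ hides only absolute constants.

\begin{definition}[greedy spanner]
Start with the graph on $V$ that has no edges, and examine the pairs of distinct points in nondecreasing order of distance, breaking ties arbitrarily. When $\{P,Q\}$ is examined, insert the edge $PQ$ unless the current graph has a path from $P$ to $Q$ of length at most $t|PQ|$. The final graph $S$ is a \emph{greedy $t$-spanner}.
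\end{definition}

\begin{definition}[crossing graph]
Two edges \emph{cross} if their relative interiors meet. The \emph{crossing graph} of $S$ has a node for each edge of $S$, and two nodes are adjacent when their edges cross.
\end{definition}

We fix $S$ from now on. Our counting uses just one property of $S$. It is well known~\cite{NS,EK}, and we include its proof.

\begin{lemma}[short-cutting]\label{lem:shortcut}
Let $PQ$ and $P'Q'$ be distinct edges of $S$, possibly sharing an endpoint, with $PQ$ inserted first. Then
\[
t|P'P|+|PQ|+t|QQ'|>t|P'Q'|.
\]
\end{lemma}

\begin{proof}
Suppose not. Then $|P'P|$ and $|QQ'|$ are both strictly less than $|P'Q'|$. So when $\{P',Q'\}$ is examined, each of $\{P',P\}$ and $\{Q,Q'\}$ is either a single point or a pair that was examined earlier. In both cases it is already joined by a path of length at most $t$ times its distance. These two paths and the edge $PQ$ form a walk from $P'$ to $Q'$ of length at most $t|P'Q'|$, so $P'Q'$ is not inserted, a contradiction.
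\end{proof}

\section{Few intersections with edges above a given length}

In this section we attach a signature to an edge, show that distinct edges have well-separated signatures, and count how many such signatures there can be.

\subsection{Definitions}

\begin{definition}[signature]
A \emph{marked edge} is an edge $PQ$ of $S$, oriented from $P$ to $Q$, together with a point $X$ on it. If its length is $\ell$, its \emph{signature} is $(X,\lambda,u)$, where $\lambda=|PX|/\ell\in[0,1]$ and $u$ is the unit vector $(Q-P)/\ell$. Thus
\[
P=X-\lambda\ell u,\qquad Q=X+(1-\lambda)\ell u.
\]
\end{definition}

\subsection{Lower bounding the distance of two signatures}

\begin{lemma}\label{lem:gap}
Mark two distinct edges of $S$ in any way. If their lengths are $\ell,\ell'$ and their signatures are $(X,\lambda,u)$, $(X',\lambda',u')$, then
\begin{equation}\label{eq:gap}
\frac{2|XX'|}{\min(\ell,\ell')}+2|\lambda-\lambda'|+|u-u'|>\delta.
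\end{equation}
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[gray] (0,-0.7) node[below,black]{$A$} -- (0,1.15) node[above,black]{$B$};
\draw (-4,0) -- (6,0);
\draw[line width=2pt,gray] (-1.6,0) -- (2.4,0);
\draw[very thick] (-1.5,0.39) -- (2.5,0.55);
\draw[dashed] (-4,0) -- (-1.5,0.39);
\draw[dashed] (2.5,0.55) -- (6,0);
\fill (-4,0) circle (1.6pt) node[below]{$P'$};
\fill (6,0) circle (1.6pt) node[below]{$Q'$};
\fill (-1.6,0) circle (1.6pt) node[below]{$P^*$};
\fill (2.4,0) circle (1.6pt) node[below]{$Q^*$};
\fill (-1.5,0.39) circle (1.6pt) node[above]{$P$};
\fill (2.5,0.55) circle (1.6pt) node[above]{$Q$};
\fill (0,0) circle (1.6pt) node[below right]{$X'$};
\fill (0,0.45) circle (1.6pt) node[above right]{$X$};
\end{tikzpicture}
\caption{Shrinking $P'Q'$ about $X'$ to the length of $PQ$. If the two signatures were close, then $P^*Q^*$ would be close to $PQ$, and $P'PQQ'$ would be a shortcut.}
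\label{fig:shrink}
\end{figure}

\begin{proof}
Call the edges $PQ$ and $P'Q'$, and let $D$ be the left side of~\eqref{eq:gap}. By symmetry, assume that $PQ$ was inserted first, so that $\ell\le\ell'$. Shrink $P'Q'$ about $X'$ to length $\ell$ (Figure~\ref{fig:shrink}). The result has endpoints
\[
P^*=X'-\lambda'\ell u',\qquad Q^*=X'+(1-\lambda')\ell u',
\]
and $|P'P^*|+|Q^*Q'|=\ell'-\ell$. Subtracting these from the expressions for $P$ and $Q$ gives
\begin{align*}
P-P^*&=(X-X')+(\lambda'-\lambda)\ell u'-\lambda\ell(u-u'),\\
Q-Q^*&=(X-X')+(\lambda'-\lambda)\ell u'+(1-\lambda)\ell(u-u').
\end{align*}
The lengths of the six terms on the right add up to $D\ell$, so $|PP^*|+|QQ^*|\le D\ell$. By Lemma~\ref{lem:shortcut} and the triangle inequality,
\[
\ell'-\frac{\ell}{t}\;<\;|P'P|+|QQ'|\;\le\;(\ell'-\ell)+D\ell.
\]
Therefore $D>1-1/t=\delta$.
\end{proof}

\subsection{Putting together}

\begin{theorem}\label{thm:main}
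For any segment $AB$ with $A\ne B$ and any $L>0$, the number of edges of $S$ that meet $AB$ and have length at least $L$ is at most
\[
\left\lceil\frac{5|AB|}{\delta L}\right\rceil
\left\lceil\frac{5}{\delta}\right\rceil
\left\lceil\frac{5\pi}{\delta}\right\rceil.
\]
\end{theorem}

\begin{proof}
Mark each such edge at a point $X$ of $AB$, and orient it so that $u=(\cos\theta,\sin\theta)$ with $\theta\in[0,\pi)$. Partition $AB$ into $\lceil5|AB|/(\delta L)\rceil$ intervals of length at most $\delta L/5$. Partition $[0,1]$ and $[0,\pi)$ into $\lceil5/\delta\rceil$ and $\lceil5\pi/\delta\rceil$ intervals, respectively, of length at most $\delta/5$.

Suppose that two edges have $X$, $\lambda$ and $\theta$ in the same three intervals. Since $|u-u'|\le|\theta-\theta'|$, the left side of~\eqref{eq:gap} is at most $2\delta/5+2\delta/5+\delta/5=\delta$, contradicting Lemma~\ref{lem:gap}. So there is at most one edge for each triple of intervals.
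\end{proof}

Taking $L=\epsilon|AB|$ proves Claim~1. The bound is $O(1/(\epsilon\delta^3))$ for $\epsilon\le1/\delta$, and $O(1/\delta^2)$ for $\epsilon\ge1/\delta$.

Lemma~\ref{lem:gap} also gives the explicit estimate of~\cite{EK} for a single group of almost parallel edges. Consider edges that meet $AB$, have length at least $6|AB|/\delta$, and pairwise make angles of at most $\delta/6$. Mark them on $AB$ and orient them consistently. The first and third terms of~\eqref{eq:gap} then sum to at most $\delta/2$, so the ratios $\lambda$ are pairwise more than $\delta/4$ apart. Hence there are at most $4/\delta+1=4t/(t-1)+1$ such edges.

Finally, the same lemma gives the familiar degree bound, which we need in the next section.

\begin{corollary}\label{cor:degree}
Every vertex of $S$ has degree at most $2\pi/\delta$. Thus every $k$-vertex subgraph has at most $\pi k/\delta$ edges.
\end{corollary}

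\begin{proof}
Mark the edges incident to a vertex at that vertex, and orient them away from it. For any two of them, $X=X'$ and $\lambda=\lambda'=0$, so $|u-u'|>\delta$ by Lemma~\ref{lem:gap}. The angle between them therefore exceeds $\delta$.
\end{proof}

\section{Separators}

We now derive the consequences of Theorem~\ref{thm:main}, beginning with the sparsity of the crossing graph.

\begin{definition}[degeneracy]
The \emph{degeneracy} of a graph is the least $d$ such that every nonempty subgraph has minimum degree at most $d$.
\end{definition}

\begin{theorem}\label{thm:deg}
The crossing graph of $S$ has degeneracy at most $d=\lceil5/\delta\rceil^2\lceil5\pi/\delta\rceil=O(1/\delta^3)$. Every $k$-vertex subgraph of $S$ has $O(k/\delta^4)$ crossing pairs of edges.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} with $L=|AB|$, a shortest edge $AB$ in any nonempty set of edges crosses at most $d$ of the others. This bounds the degeneracy. Removing a shortest edge repeatedly shows that $m$ edges form at most $dm$ crossing pairs, and $m\le\pi k/\delta$ by Corollary~\ref{cor:degree}.
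\end{proof}

Separators could now be obtained from a theorem of Eppstein and Gupta~\cite{EG}, as in~\cite{EK}. Because Theorem~\ref{thm:main} applies to arbitrary segments, there is also a direct proof: cut along a random square. This method is due to Smith and Wormald~\cite{SW} and Har-Peled~\cite{HP}, and Le and Than~\cite{LT} applied it to greedy spanners, using balls and a sum over length scales. Our bound grows only linearly with $|AB|/L$, so a single length threshold suffices.

\begin{theorem}\label{thm:sep}
Every $k$-vertex subgraph $H$ of $S$ has a set of $O(\sqrt k/\delta^2)$ vertices whose removal leaves components with at most $4k/5$ vertices each.
\end{theorem}

\begin{proof}
If $k\le5$, remove all vertices. Otherwise, take a smallest closed axis-parallel square that contains at least $k/5$ vertices of $H$. Its side is positive, so after scaling and translating we may assume that it has side $1$ and is centered at the origin.

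For $s\in[1,2)$, let $R_s=[-s/2,s/2]^2$. This square contains at least $k/5$ vertices of $H$. It contains fewer than $4k/5$, because it is the union of four closed squares of side less than $1$. Call an edge of $H$ \emph{cut} if exactly one of its endpoints lies in $R_s$. Removing one endpoint of each cut edge leaves components of the required size, so it remains to find an $s$ with few cut edges. Put $L=1/(\delta\sqrt k)$.

Every cut edge meets one of the four sides of $R_s$. By Theorem~\ref{thm:main}, for every $s$ the number of cut edges of length at least $L$ is at most
\[
4\lceil10\sqrt k\,\rceil\lceil5/\delta\rceil\lceil5\pi/\delta\rceil=O(\sqrt k/\delta^2).
\]

Now choose $s$ uniformly at random from $[1,2)$. An edge $PQ$ is cut only if $s$ lies between $2\|P\|_\infty$ and $2\|Q\|_\infty$, which has probability at most $2|PQ|$. By Corollary~\ref{cor:degree}, the expected number of cut edges shorter than $L$ is at most $2L\cdot\pi k/\delta=2\pi\sqrt k/\delta^2$. Some value of $s$ does at least this well.
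\end{proof}

Applying separators recursively gives a \emph{separator hierarchy}. To construct one quickly we use the \emph{planarization}, the plane graph obtained by turning each crossing into a vertex, and two published algorithms.
\begin{enumerate}
\item[(a)] Fix $d$. Suppose that a graph is drawn so that no edge passes through a vertex, two edges share at most one point (an endpoint or a crossing), no three edges cross at one point, and the crossing graph has degeneracy at most $d$. Then a hierarchy of separators of square-root size can be built from its planarization in linear time~\cite[Theorem~6.9]{EG}.
\item[(b)] Fix $i$. A connected straight-line graph with $n$ vertices and $c$ crossing pairs can be planarized in expected time $O(n+c\log^{(i)}n)$, where $\log^{(i)}$ is the $i$-fold iterated logarithm~\cite{EGS}.
\end{enumerate}

\begin{corollary}\label{cor:alg}
For fixed $t$ and $i$, a separator hierarchy for $S$ can be built in $O(n)$ time from its planarization, and in $O(n\log^{(i)}n)$ expected time from $S$ alone.
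\end{corollary}

\begin{proof}
No edge $PQ$ has a vertex $Z$ in its interior, since the earlier pairs $\{P,Z\}$ and $\{Z,Q\}$ would provide a walk of length at most $t|PQ|$. In particular, edges do not overlap. By Theorem~\ref{thm:deg}, at most $d+1$ edges cross at any one point. Each such point can therefore be resolved into simple crossings in constant time, by a local perturbation that preserves the crossing graph. Now apply (a) and (b), with the bounds of Theorem~\ref{thm:deg}.
\end{proof}

\section{Conclusions}

The crossing theorem for greedy spanners follows from one fact: no two edges pass through nearly the same point, in nearly the same direction, and are divided there in nearly the same ratio. The proof of this fact, Lemma~\ref{lem:gap}, uses only the axioms of a norm, so the lemma holds unchanged in every normed space.

For $t$ near $1$, the worst-case number of crossings of the greedy spanner now lies between the $\Omega(n/\delta^3)$ of Luu and T\'oth~\cite{LuT} and the $O(n/\delta^4)$ of Theorem~\ref{thm:deg}. We do not know the correct exponent.

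\end{document}
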